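\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Xout}{X_{\mathrm{out}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Provably Rapid Radiation Boundary Conditions\\[1mm]
for Time--domain Wave Propagation on Rotating Black Holes}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
{\bf Abstract}
\end{center}

\noindent
We construct exact radiation outer boundary conditions ({\sc robc}) for scalar waves on a Kerr black hole, for every rotation rate and every boundary radius outside the photon orbits, and we prove that they can be compressed. The exact kernel couples infinitely many spherical harmonics. It is nevertheless a single scalar function of two variables, evaluated at the Laplace frequency and at the tangential wave operator of the boundary. Rational approximation of this function gives a strictly dissipative boundary condition of accuracy $\eps$, made of $O(\log^2(1/\eps))$ damped wave equations and ordinary differential equations on the boundary sphere. This count depends neither on the angular bandwidth nor on the elapsed time, and its order is optimal for conditions of this type. We also bound the error of the truncated evolution. The bound holds for all time when there is no superradiance. With superradiance it holds on subextremal black holes up to time $T$, at a cost polylogarithmic in $T$ and the azimuthal number. The results cover the electromagnetic and gravitational Regge--Wheeler equations on Schwarzschild as well, and there the boundary condition requires no harmonic transform.

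\bigskip
\centerline{\bf List of main symbols}
\noindent
{\sc Section} \ref{s:problem}, $a$, $m$, $\jmath$\dotfill rotation parameter, azimuthal number, spin\\
$A$, $\Lambda$\dotfill minus the Laplacian on $S^2$, and $(1+A)^{1/4}$\\
$Q_B$\dotfill tangential wave operator at the boundary $r=r_B$\\
$\Xin$, $\Xout$\dotfill ingoing and outgoing boundary signals\\
{\sc Section} \ref{s:overview}, $\K$, $\K_\eps$\dotfill exact and compressed kernels\\
{\sc Section} \ref{s:robc}, $W$, $\R$\dotfill outgoing solution, scalar symbol of $\K$\\
{\sc Section} \ref{s:potential}, $V=\lambda-U$\dotfill radial potential at real frequency\\
{\sc Section} \ref{s:onevar}, $L$\dotfill rational approximation operator

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background}
A wave simulation on a finite ball needs a rule at the outer sphere which stands in for the discarded exterior. The exact rule is nonlocal in space and time. On a black hole it must also return the part of the wave that scatters back off the curvature. The practical question is how many auxiliary unknowns are needed to reproduce the rule to a tolerance $\eps$.

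In flat space there are local hierarchies of auxiliary fields with provable accuracy, such as those of Hagstrom and Hariharan on a sphere \cite{HH} and of Hagstrom and Warburton on a plane \cite{HW}. Buchman and Sarbach \cite{BS} treat backscatter on Schwarzschild to first order in the ratio of mass to radius. Hyperboloidal layers \cite{Zen} take another route and compactify the exterior.

\subsection{Boundary kernels of Alpert, Greengard, Hagstrom, and Lau}
For a spherical harmonic of degree $l$ in flat space, the exact condition is a convolution in time. Alpert, Greengard, and Hagstrom ({\sc agh}) \cite{AGH} proved that the Laplace transform of its kernel is approximated to relative error $\eps$ by a sum of
\begin{equation}\label{agh}
O\big(\log\nu\log(1/\eps)+\log^2\nu+\nu^{-1}\log^2(1/\eps)\big),\qquad \nu=l+\tfrac12,
\end{equation}
poles. Lau \cite{Lau} derived the corresponding kernels for the Regge--Wheeler equation on Schwarzschild and compressed them numerically, one $l$ at a time. He gave no bound on the number of poles, and he listed the Kerr black hole as a difficult open extension. The method has since been applied to the Zerilli equation \cite{Lau2}, to waveform extraction \cite{BFL13}, and recently by Bishoyi, Field, and Lau to the Teukolsky equation without rotation \cite{BFL26}. All these works rely on spherical symmetry, and their pole counts for black holes are empirical. We know of no earlier {\sc robc} of arbitrary accuracy at finite radius on Kerr.

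\subsection{Problem statement}\label{s:problem}
Set the mass to one, let $|a|\le1$, and write
\[
\Delta=r^2-2r+a^2,\quad \varpi=r^2+a^2,\quad r_+=1+\sqrt{1-a^2},\quad \frac{dr_*}{dr}=\frac{\varpi}{\Delta}.
\]
Let $A$ be minus the Laplacian of the unit sphere. For a field proportional to $e^{im\phi}$ we study
\begin{equation}\label{wave}
-\partial_r(\Delta\partial_r\psi)+Q(r,\partial_t)\psi=0,
\end{equation}
where
\[
Q(r,s)=Gs^2+\frac{4iamr}{\Delta}\,s+A-\frac{a^2m^2}{\Delta}-\frac{2\jmath^2}{r},
\qquad G=\frac{\varpi^2}{\Delta}-a^2\sin^2\theta .
\]
Here $\jmath\in\{0,1,2\}$ and $a\jmath=0$. For $\jmath=0$ this is the scalar wave equation on Kerr in Boyer--Lindquist coordinates. For $a=0$ it is the equation treated in \cite{Lau}. The field $\psi(t,r)$ takes values in the closed span $\mathsf H\subset L^2(S^2)$ of the $Y_{lm}$ with $l\ge\max(|m|,\jmath)$. Unmarked norms are those of $\mathsf H$ or of operators on it. We put $\Lambda=(1+A)^{1/4}$, which counts half an angular derivative.

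Throughout, the boundary radius satisfies
\begin{equation}\label{radius}
r_B>3,\qquad r_B(r_B-3)^2>4a^2,\qquad\text{and } r_B\ge\tfrac72\text{ if }\jmath\ne0 .
\end{equation}
The first two conditions say exactly that $r_B$ lies beyond the outermost photon orbit. Every $r_B>4$ is allowed. A subscript $B$ denotes evaluation at $r_B$, and $C,c$ denote positive constants that depend only on $a$ and $r_B$. The initial data are smooth and compactly supported in $r_+<r<r_B$. At $r=r_B$ we define
\[
\Xin=(\partial_t+\partial_{r_*})\psi,\qquad \Xout=(\partial_t-\partial_{r_*})\psi .
\]
The task is to compute $\Xin$ from the history of $\Xout$.

Rotation creates two difficulties. The term $a^2\sin^2\theta\,\partial_t^2$ couples the harmonics, and the spheroidal harmonics that separate the equation \cite{Carter} depend on frequency. Thus there is no fixed basis in which to compress scalar kernels. In addition, the conserved energy is indefinite when $am\neq0$, so dissipation at the boundary does not by itself give stability.

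\subsection{Overview of results}\label{s:overview}
{\sc Section} \ref{s:robc} shows that the exact {\sc robc} read $\Xin=\K(\partial_t)\Xout$, where $\K(s)$ is a contraction on $\mathsf H$, holomorphic for $\Re s>0$. We replace them by the following system for fields $v_k,y_i$ on the boundary, all with zero initial data:
\begin{equation}\label{system}
\begin{aligned}
\big(Q_B(\partial_t)+\beta_k\partial_t\big)v_k&=\beta_k\partial_tv_{k-1}, && 1\le k\le d,\quad v_0=\Xout,\\
(\partial_t+\alpha_i)y_i&=\alpha_i\Big(y_{i+1}+\sum_{k=0}^dc_{ik}v_k\Big), && 1\le i\le d,\quad y_{d+1}=0,\\
\Xin&=y_1+\sum_{k=0}^dc_{0k}v_k .
\end{aligned}
\end{equation}
The first line consists of damped wave equations on the sphere. The second consists of ordinary differential equations.

\begin{theorem}\label{t:main}
For $0<\eps\le c$ there are $d\le C\log^2(1/\eps)$, positive numbers $\alpha_i,\beta_k$ independent of $m$, and for each $m$ coefficients $c_{ik}$, such that the transfer function $\K_\eps$ of \eqref{system} satisfies, for all $\Re s>0$,
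\begin{gather}
\|\K_\eps(s)\|\le1-\eps,\label{diss}\\
\|(\K-\K_\eps)(s)\Lambda^{-1}\|+\|\Lambda^{-1}(\K-\K_\eps)(s)\|\le C\eps\big(|s|^{1/4}+|s|^{-1/4}\big).\label{acc}
\end{gather}
If $a=0$, the $c_{ik}$ do not depend on $m$.
\end{theorem}

Let $\psi$ be the solution on the whole exterior of the black hole, and let $\Xout$ be its boundary signal. Assume $\Xout\in L^2(0,\infty;\mathsf H)$ and set
\[
\mathcal N^2=\int_{\mathbb R}\big(|\omega|^{1/2}+|\omega|^{-1/2}\big)\|\Lambda\hat X_{\rm out}(i\omega)\|^2\,d\omega ,
\]
where a hat denotes the Laplace transform. This number is finite if the signal lies in $H^1(\mathbb R\times S^2)$ and in $L^1(\mathbb R;H^{1/2}(S^2))$. By \eqref{acc} and Parseval's identity, the convolution error over all time is
\begin{equation}\label{conv}
\|(\K-\K_\eps)(\partial_t)\Xout\|_{L^2(0,\infty;\mathsf H)}\le C\eps\,\mathcal N .
\end{equation}
Now let $\psi_\eps$ solve \eqref{wave} on $r_+<r<r_B$ with the same data and with the boundary condition \eqref{system}. Put $\err=\psi_\eps-\psi$ and
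\[
E(t)=\int_{r_+}^{r_B}\Big(\frac{\varpi^2}{\Delta}\|\partial_t\err\|^2+\Delta\|\partial_r\err\|^2+\|A^{1/2}\err\|^2\Big)dr .
\]

\begin{theorem}\label{t:error}
{\rm(a)} If $am=0$, then $E(t)\le C\eps\,\mathcal N^2$ for all $t\ge0$.

{\rm(b)} If $am\ne0$, $|a|<1$, $T\ge1$, and $\eps\le c(|m|T)^{-8}$, then
\[
\frac1T\int_0^TE(t)\,dt\le C\eps\,\mathcal N^2 .
\]
\end{theorem}

So the condition in (b) can be met with $O(\log^2(2|m|T))$ auxiliary fields. Our last result shows that no choice of parameters in \eqref{system}, and no number of extra ordinary differential equations, improves the order of $d$.

\begin{theorem}\label{t:lower}
Let $m=0$ and fix $C_0>0$. Suppose that $\R^\sharp$ is a rational function of degree $d$ with $\|(\K(1)-\R^\sharp(Q_B(1)))\Lambda^{-1}\|\le C_0\eps$. If $\eps$ is small enough, depending only on $a,r_B,C_0$, then
\[
d\ge\Big\lfloor\frac{\log^2(1/\eps)}{100\pi^2}\Big\rfloor .
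\]
\end{theorem}

\subsection{Summary}
{\sc Section} 1 derives the exact {\sc robc} and introduces a scalar function $\R(s,z)$ which represents them. {\sc Section} 2 continues $\R$ across the imaginary axes, uniformly in all frequencies. {\sc Section} 3 uses this to prove Theorem \ref{t:main}, and then proves Theorem \ref{t:lower}. {\sc Section} 4 proves Theorem \ref{t:error}. {\sc Section} 5 compares the results with earlier work and states their limits.

\section{Wave equation and radiation outer boundary conditions}\label{s:robc}
We first record the energy identity in the frequency domain. We then construct the kernel and reduce it to a scalar function. In this section $\Re s>0$ unless stated otherwise.

\subsection{Laplace transform and energy identity}
For an interval $I\subset(r_+,\infty)$ put $\|u\|_w^2=\int_I(\varpi^2/\Delta)\|u\|^2dr$. Let $\V_I$ be the space with squared norm $\|u\|_w^2+\int_I(\Delta\|u'\|^2+\|A^{1/2}u\|^2)dr$. The transform of \eqref{wave} corresponds to the form
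\[
\fa_I(u,v)=\int_I\big(\Delta\langle u',v'\rangle+\langle Q(r,s)u,v\rangle\big)dr ,
\]
linear in $u$. We write ``int'' for $(r_+,r_B)$, ``ext'' for $(r_B,\infty)$, and $u_*$ for $\partial_{r_*}u$ at $r_B$. With $A_0=A-a^2m^2/\Delta-2\jmath^2/r$ we have
\begin{equation}\label{energy}
\Re\big(\bar s\,\fa_I(u,u)\big)=\Re s\int_I\big(\Delta\|u'\|^2+|s|^2\langle Gu,u\rangle+\langle A_0u,u\rangle\big)dr .
\end{equation}
Since $\Delta\le\varpi$ and $r\ge|a|$, we have $G\ge\varpi^2/(2\Delta)$. On $\mathsf H$ we have $A\ge m^2$ and $A\ge\frac32\jmath^2$. Hence
\begin{equation}\label{A0}
A_0\ge\tfrac13A\quad\text{for }r\ge r_B,\text{ and for all }r>r_+\text{ if }am=0 .
\end{equation}

\subsection{Radiation outer boundary conditions}
\subsubsection{Derivation of the radiation kernel}
Let $X\in\mathsf H$. By \eqref{energy}, \eqref{A0} and the Lax--Milgram lemma, a unique $u\in\V_{\rm ext}$ satisfies
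\[
\fa_{\rm ext}(u,v)+\varpi_Bs\langle u_B,v_B\rangle=\varpi_B\langle X,v_B\rangle\qquad(v\in\V_{\rm ext}).
\]
This is the exterior solution with $su_B-u_*=X$. Define
\[
\K(s)X=su_B+u_*=2su_B-X .
\]
Then $\K$ is holomorphic in $s$. Taking $v=u$ gives
\[
\|X\|^2-\|\K(s)X\|^2=4\varpi_B^{-1}\Re\big(\bar s\,\fa_{\rm ext}(u,u)\big)\ge0 .
\]
Thus $\K(\partial_t)$ is a causal contraction on $L^2(0,\infty;\mathsf H)$. Our data vanish for $r\ge r_B$, so for large $\Re s$ the transform of $\psi$ is an exterior solution in $\V_{\rm ext}$. This proves the exact {\sc robc}
\begin{equation}\label{robc}
\Xin=\K(\partial_t)\Xout .
\end{equation}

\subsubsection{Representation of the kernel}
The difference $Q(r,s)-Q_B(s)$ is a scalar,
\[
q(r,s)=q_2(r)s^2+iq_1(r)s+q_0(r),
\]
with
\begin{gather*}
q_2=\frac{\varpi^2}{\Delta}-\frac{\varpi_B^2}{\Delta_B},\qquad
q_1=4am\Big(\frac r\Delta-\frac{r_B}{\Delta_B}\Big),\\
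q_0=a^2m^2\Big(\frac1{\Delta_B}-\frac1\Delta\Big)+2\jmath^2\Big(\frac1{r_B}-\frac1r\Big).
\end{gather*}
For $r\ge r_B$ we have $q_0\ge0$. Also $q_2\ge0$, because $q_2'=2\varpi\Delta^{-2}(r^3-3r^2+a^2r+a^2)$.

On an eigenvector of $Q_B(s)$ with eigenvalue $\mu$, the radial equation is
\begin{equation}\label{ode}
-(\Delta W')'+\big(\mu+q(r,s)\big)W=0 .
\end{equation}
It has an irregular singular point of rank one at infinity. By the standard theory \cite[Ch.~7]{Olver}, for $|\arg s|<3\pi/4$ and $\mu\in\mathbb C$ there is an outgoing solution $W(r;s,\mu)$ with
\[
W\sim e^{-sr}r^{-1-2s},\qquad W'\sim-sW\qquad(r\to\infty,\ |\arg r|\le\pi/4).
\]
It is holomorphic in all three variables for $\Re r>2$. Define the meromorphic functions
\begin{equation}\label{Rdef}
N(s,\mu)=-\Delta_B\frac{W'(r_B;s,\mu)}{W(r_B;s,\mu)},\qquad
\R(s,z)=\frac{\varpi_Bs-N(s,sz)}{\varpi_Bs+N(s,sz)} .
\end{equation}
For $a=0$ and $\mu$ the eigenvalue of $Y_{lm}$, Lau's kernel $\hat\omega_l$ is related to $N$ by $N=\varpi_Bs+\Delta_B(1-\hat\omega_l)/r_B$.

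Multiplying \eqref{ode} by $\overline W$ and integrating gives
\begin{equation}\label{Nid}
-\Delta_BW_B'\overline{W}_B=\int_{r_B}^\infty\big(\Delta|W'|^2+(\mu+q)|W|^2\big)dr .
\end{equation}
If $\Re(\mu/s)\ge0$, the right side divided by $s$ has positive real part. So $W_B\ne0$ and $\Re(N/s)>0$. Therefore
\begin{equation}\label{schur}
\R\text{ is holomorphic and }|\R(s,z)|<1\quad\text{for }\Re s>0,\ \Re z\ge0 .
\end{equation}

The variable $z$ stands for the operator $Z(s)=Q_B(s)/s$. By \eqref{A0}, both $Z(s)$ and its adjoint are accretive when $\Re s\ge0$, $s\neq0$. Hence
\begin{equation}\label{resolvent}
\|\beta(Z(s)+\beta)^{-1}\|\le1\qquad(\beta>0).
\end{equation}
If $\Re s>0$ and $Z(s)v=zv$ with $v\neq0$, then $\Re z\ge0$ and $W(r;s,sz)v$ is an exterior solution. Consequently
\begin{equation}\label{eig}
\K(s)v=\R(s,z)v .
\end{equation}

\section{Analytic continuation of the outgoing solution and kernel}
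For real $\omega$ the operator $Q_B(i\omega)$ is self-adjoint with discrete spectrum. Call $(i\omega,z_0)$ a \emph{spectral point} if $\omega\ne0$ and $\mu=i\omega z_0$ is one of its eigenvalues. We show that $\R$ extends to a neighborhood of each spectral point whose relative size is uniform. The method is complex scaling along a path adapted to the escape of light rays; see \cite{DZ} for the general technique.

\subsection{The radial potential at real frequency}\label{s:potential}
Fix a spectral point, and put
\[
P=\varpi\omega+am,\quad U=\frac{P^2}{\Delta}+\frac{2\jmath^2}{r},\quad
\mathcal A=A+a^2\omega^2\sin^2\theta+2am\omega .
\]
Then $Q(r,i\omega)=\mathcal A-U(r)$. The potential in \eqref{ode} is therefore
\[
V(r)=\mu+q(r,i\omega)=\lambda-U(r),
\]
where $\lambda$ is an eigenvalue of $\mathcal A$. As quadratic forms $A\ge m^2/\sin^2\theta$, so $\mathcal A\ge(m/\sin\theta+a\omega\sin\theta)^2\ge0$. It follows that $\lambda\ge\lambda_0$, where
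\begin{enumerate}
\item[(i)] $\lambda_0=(m+a\omega)^2$ if $\jmath=0$ and $|m|\ge|a\omega|$;
\item[(ii)] $\lambda_0=0$ if $\jmath=0$ and $|m|\le|a\omega|$;
\item[(iii)] $\lambda_0=\frac32\jmath^2$ if $\jmath\ne0$.
\end{enumerate}
Let $\nu=|m|$ if $\jmath=0$ and $\nu=\jmath$ otherwise, and set $S(r)=\nu^2+\omega^2r^2$. For $\Re r=x\ge r_B$ and $|\Im r|\le x$, the formula for $U$ gives
\begin{equation}\label{Ubounds}
|U|\le CS(x),\qquad |U'|\le C(\omega^2x+\nu^2x^{-2}),\qquad |U''|\le CS(x)x^{-2}.
\end{equation}
Integrating the middle bound, we get
\begin{equation}\label{Vdiff}
|V(x)-V(y)|\le CS(x)\frac{x-y}{x}\qquad(r_B\le y\le x).
\end{equation}

\begin{lemma}\label{l:escape}
There is $c_0>0$, depending only on $a$ and $r_B$, such that for $r\ge r_B$
\[
V(r)\le c_0S(r)\quad\Longrightarrow\quad -rV'(r)\ge c_0S(r).
\]
\end{lemma}

\begin{proof}
Treat $m$, or $\jmath$ in case (iii), as a real variable. In each of the three cases, $U$, $rU'$, $\lambda_0$ and $S$ are continuous functions of $1/r\in[0,1/r_B]$ and of the pair $(\omega r,m)$ or $(\omega r,\jmath)$. They are homogeneous of degree two in that pair. Each case defines a compact subset of $\{S=1\}$. It suffices to prove on these sets that
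\begin{equation}\label{qual}
U\ge\lambda_0\quad\Longrightarrow\quad rU'>0,
\end{equation}
for then $\max(\lambda_0-U,rU')\ge2c_0S$ with some $c_0>0$.

At $1/r=0$ we have $U=(\omega r)^2$ and $rU'=2U$. There $U\ge\lambda_0$ and $S=1$ force $\omega r\ne0$, so \eqref{qual} holds. Now let $r$ be finite. For $\jmath=0$ and $P\neq0$,
\[
U'=\frac{2P^2}{\Delta}\Big[\frac{2r\omega}{P}-\frac{r-1}{\Delta}\Big].
\]
In case (i), use $r^2\omega=P-a(m+a\omega)$. If $U\ge\lambda_0$, this gives $P\ne0$ and $r^2\omega/P\ge1-|a|/\sqrt\Delta$. The bracket is then at least
\[
\big(r^2-3r+2a^2-2|a|\sqrt\Delta\big)/(r\Delta).
\]
This is positive by \eqref{radius}, since
\[
(r^2-3r+2a^2)^2-4a^2\Delta=r\big(r(r-3)^2-4a^2\big).
\]
In case (ii), $r^2\le P/\omega\le r^2+2a^2$. The bracket is positive because
\[
2r\Delta-(r-1)(r^2+2a^2)=r^3-3r^2+2a^2>0 .
\]
In case (iii), $U\ge\lambda_0$ means $\omega^2r^4/\Delta\ge\jmath^2(\frac32-\frac2r)$. Hence
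\[
rU'=\frac{2(r-3)}{r-2}\,\frac{\omega^2r^4}{\Delta}-\frac{2\jmath^2}{r}\ge\jmath^2\,\frac{3r^2-15r+16}{r(r-2)} .
\]
The last expression is positive for $r\ge\frac72$ unless $\jmath=0$. At $\jmath=0$ the middle expression is positive.
\end{proof}

\subsection{Path integration in the complex radius}

\begin{proposition}\label{p:cont}
There is $\delta\in(0,1]$, depending only on $a$ and $r_B$, with the following property. For every $m$ and every spectral point $(i\omega,z_0)$, the function $\R$ is holomorphic with $|\R|\le5$ on
\begin{equation}\label{polydisc}
|s-i\omega|<\delta|\omega|,\qquad |z-z_0|<\delta\big(|z_0|+|\omega|^{-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Complex conjugation together with $m\mapsto-m$ lets us assume $\omega>0$.

\emph{Choice of path.} By Lemma \ref{l:escape}, $V-c_0S$ is strictly decreasing wherever it is nonpositive, and it tends to $-\infty$. So $\{x\ge r_B:V\le c_0S\}$ is a half-line $[r_1,\infty)$. Put $\mu_1=V(r_1)$. Either $r_1=r_B$ and $\mu_1=\mu$, or else $\mu_1=c_0S(r_1)$.

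Take a small $\gamma\le\frac18$. Let $b=1+\gamma$ if $\mu_1\ge0$, and $b=1-\gamma$ otherwise. Let $f$ be the continuous function with
\[
f=0\text{ on }[r_B,r_1],\qquad f'=1\text{ on }(r_1,2r_1),\qquad f'=1-2\gamma\text{ on }(2r_1,\infty).
\]
The path is $r(x)=x-i\vartheta f(x)$, where $\vartheta>0$ is small.

\emph{Two real inequalities.} Set $D(x)=|\mu|+S(x)(x-r_B)/x$. We claim that, for a suitable fixed $\gamma$,
\begin{equation}\label{two}
b+f'-f\frac{\Delta'}{\Delta}\ge\gamma,\qquad (b-f')V-fV'\ge cD .
\end{equation}
The first inequality is trivial for $x<r_1$. Elsewhere use $\Delta'/\Delta\le2/(x-2)$. On $(r_1,2r_1)$ we have $f\le\frac34(x-2)$, so the left side is at least $\frac12-\gamma$. For $x>2r_1$ we have $f\le(1-2\gamma)(x-2)$, so it is at least $(2-3\gamma)-2(1-2\gamma)=\gamma$.

Consider the second inequality. For $x<r_1$ we have $V>c_0S$, and \eqref{Vdiff} gives $D\le V+CS\le CV$, as required. For $x>r_1$ put $S_1(x)=S(x)(x-r_1)/x$. Then
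\[
D\le C(|\mu_1|+S_1).
\]
This is immediate if $r_1=r_B$. Otherwise it follows from $|\mu|\le CS(r_1)=C\mu_1/c_0$ and $S(x)\le S(r_1)+2S_1(x)$.

On $(r_1,2r_1)$, the number $b-f'=\pm\gamma$ has the sign of $\mu_1$. By \eqref{Vdiff} and Lemma \ref{l:escape},
\[
(b-f')V-fV'\ge\gamma|\mu_1|+(c_0-C\gamma)S_1 .
\]
For $x>2r_1$ we have $S\le2S_1$. Since $-U\le V\le c_0S$ on $[r_1,\infty)$, this gives $|V|+|\mu_1|\le CS_1$. Also $|b-f'|\le3\gamma$ and $f\ge\frac34(x-r_1)$. So
\[
(b-f')V-fV'\ge(\tfrac34c_0-C\gamma)S_1 .
\]
Fixing $\gamma$ small proves \eqref{two}.

\emph{Integration along the path.} Since $0\le f\le x-r_B$, the bounds \eqref{Ubounds} and \eqref{Vdiff} show that $|V|$, $f|V'|$ and $f^2|V''|$ are at most $CD$. The last bound holds on the whole segment from $x$ to $r(x)$. Taylor expansion in $\vartheta$ gives
\begin{align*}
\Im\big(e^{i\vartheta b}\Delta(r)/r'\big)&=\vartheta\Delta(x)\big(b+f'-f\Delta'/\Delta\big)+O(\vartheta^2\Delta(x)),\\
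\Im\big(e^{i\vartheta b}r'V(r)\big)&=\vartheta\big((b-f')V-fV'\big)+O(\vartheta^2D).
\end{align*}
Fix $\vartheta$ so small that these are at least $c\Delta(x)$ and $cD(x)$, respectively.

Let $(s,z)$ lie in \eqref{polydisc}, and put $\widetilde V=sz+q(r,s)$. Then $|sz-\mu|\le3\delta(|\mu|+1)$. On the path, $|q_2|\le Cx(x-r_B)$ and $|q_1|\le C\nu(x-r_B)/x$. Hence
\[
|\widetilde V(r)-V(r)|\le C\delta(D+1).
\]
For small $\delta$ we have $\Re(sr(x))\ge c\omega x$ at large $x$. So $v(x)=W(r(x);s,sz)$ decays exponentially. Multiply \eqref{ode} by $r'\bar v$ and integrate. Since $\Delta W'$ is continuous at the corners of the path,
\[
-\Delta_BW_B'\overline W_B=\int_{r_B}^\infty\Big(\frac{\Delta(r)}{r'}|v'|^2+r'\widetilde V(r)|v|^2\Big)dx .
\]
Hardy's inequality gives $\int|v|^2\le4\int(x-r_B)^2|v'|^2\le4\int\Delta(x)|v'|^2$. Therefore, for small $\delta$,
\[
\Im\big(-e^{i\vartheta b}\Delta_BW'_B\overline W_B\big)\ge\int_{r_B}^\infty\big(c\Delta|v'|^2+(cD-C\delta(D+1))|v|^2\big)dx>0 .
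\]
Thus $W_B\ne0$ and $\Im(e^{i\vartheta b}N)>0$. As $\vartheta$ and $\delta$ are small, also $\Im(e^{i\vartheta b}s)\ge|s|/2$. It follows that $|\varpi_Bs+N|\ge\varpi_B|s|/2$. By \eqref{Rdef}, $\R$ is holomorphic and $|\R+1|\le4$.
\end{proof}

\subsection{Value of the kernel on the imaginary axis}
Let $\omega\neq0$. The eigenvalues of $Q_B(i\omega)$ are simple, because for fixed $m$ the angular equation has only one regular solution at a pole, up to scale. Since $Q_B(s)-A$ is bounded and holomorphic, each eigenpair continues holomorphically to $s$ near $i\omega$ \cite[Ch.~VII]{Kato}. Apply \eqref{eig} to these eigenpairs and let $s\to i\omega$ from the right. The limiting eigenvectors form an orthonormal basis, and $\|\K\|\le1$. By Proposition \ref{p:cont} we obtain the strong limit
\begin{equation}\label{boundary}
\K(i\omega)=\R\big(i\omega,Z(i\omega)\big).
\end{equation}
By \eqref{schur} and continuity, $|\R|\le1$ at every spectral point.

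\section{Rational approximation of the radiation kernel}
We know that $\R$ continues across the imaginary axes near spectral points, but we know nothing of the kind elsewhere on those axes. We therefore need an approximation that is bounded everywhere and converges rapidly wherever continuation is available. The first subsection builds one. It combines Euler's summation method \cite{Hardy} with geometrically spaced poles as in Newman \cite{Newman}.

\subsection{Approximation in one variable}\label{s:onevar}
For $p>0$ define
\[
\phi_p(\zeta,\xi)=\frac12\Big(1+\frac{\zeta-p}{\zeta+p}\,\frac{\xi+p}{\xi-p}\Big),
\qquad\text{so that}\qquad
1-\phi_p=\frac{p(\xi-\zeta)}{(\zeta+p)(\xi-p)} .
\]
The parallelogram law gives
\begin{equation}\label{para}
|\phi_p|^2+|1-\phi_p|^2\le1\qquad(\Re\zeta\ge0\ge\Re\xi).
\end{equation}
For integers $n,J\ge1$ put $d_0=n(2J+1)$, $\kappa=\log(2^Jd_0)$, and
\[
\Phi=\prod_{j=-J}^J\phi_{2^j}^{\,n},\qquad k(\zeta,\xi)=\frac{\zeta+1}{(\zeta-\xi)(\xi+1)} .
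\]
For $F$ bounded and holomorphic in the right half-plane, define
\[
LF(\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\big(1-\Phi(\zeta,\xi)\big)k(\zeta,\xi)F(\xi)\,d\xi .
\]
The kernel is regular at $\xi=\zeta$, since $\Phi(\zeta,\zeta)=1$. The function $LF$ is rational and bounded at infinity, with denominator $\prod_j(\zeta+2^j)^n$. Closing the contour to the right shows that it depends linearly on finitely many derivatives of $F$ at the points $2^j$.

For imaginary $\zeta$, let $\mathbb D(\zeta)$ be the closed disc with center $\zeta$ and radius $\varrho=\frac\delta4(|\zeta|+2^{-J})$, with $\delta$ from Proposition \ref{p:cont}.

\begin{lemma}\label{l:approx}
Suppose $|F|\le M$ in the right half-plane. Then $|LF|\le C\kappa M$ in the closed right half-plane. If $\zeta$ is imaginary and $|\zeta|\le2^J$, the following also hold.
\begin{enumerate}
\item[(a)] If $F$ extends holomorphically to $\mathbb D(\zeta)$ with the same bound, then
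\[
|F(\zeta)-LF(\zeta)|\le C\kappa Me^{-cn}.
\]
\item[(b)] If $|F|\le M'$ on the open right half of $\mathbb D(\zeta)$, then
\[
|LF(\zeta)|\le C\kappa(M'+Me^{-cn}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=(1-\xi)/(1+\xi)$ and $\upsilon=(1-\zeta)/(1+\zeta)$. For imaginary $\xi$ we have $|\tau|=1$, and
\[
|k|\,|d\xi|=\frac{|d\tau|}{|\tau-\upsilon|},\qquad |\tau-\upsilon|=\frac{2|\xi-\zeta|}{|1+\xi||1+\zeta|}.
\]
For $\Re\zeta\ge0$ we have $|\zeta+p|\ge\min(1,p)|\zeta+1|$, and likewise $|\xi-p|\ge\min(1,p)|\xi+1|$. With \eqref{para} this gives $|1-\Phi|\le\min(2,\,d_02^J|\tau-\upsilon|)$. Hence
\begin{equation}\label{leb}
\int_{i\mathbb R}|1-\Phi|\,|k|\,|d\xi|\le C\kappa ,
\end{equation}
which proves the first assertion.

Now let $\zeta$ be imaginary with $|\zeta|\le2^J$. Let $\Gamma_0$ be the imaginary axis outside $\mathbb D(\zeta)$. Let $\Gamma_-$ and $\Gamma_+$ be the left and right semicircles bounding the disc. All three are oriented upward. On $\Gamma_0$ we have $|\tau-\upsilon|\ge c2^{-J}$. On $\Gamma_\pm$ we have $|k|\le2/\varrho$, because $\varrho\le|\zeta+1|/2$. So the integral of $|k|$ is at most $C\kappa$ over $\Gamma_0$ and at most $C$ over $\Gamma_\pm$.

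Choose $p=2^j$ with $|j|\le J$ and $p\le|\zeta|+2^{-J}\le2p$. On $\Gamma_0\cup\Gamma_-$ we have $|\xi-\zeta|\ge\delta p/4$, so
\[
|1-\phi_p|\ge\frac{|\xi-\zeta|}{3(|\xi-\zeta|+3p)}\ge c .
\]
By \eqref{para}, $|\Phi|\le e^{-cn}$ on $\Gamma_0\cup\Gamma_-$.

For (a), deform the contour in $LF$ to $\Gamma_0\cup\Gamma_-$. Cauchy's formula gives
\[
F(\zeta)-LF(\zeta)=\frac1{2\pi i}\int_{\Gamma_0\cup\Gamma_-}\Phi kF\,d\xi ,
\]
and the bound follows. For (b), the diameter of the disc contributes at most $C\kappa M'$ to $LF$, by \eqref{leb}. The integral of $\Phi kF$ over $\Gamma_0$ is at most $C\kappa Me^{-cn}$. Finally, Cauchy's theorem gives $\int_{\Gamma_0}kF=-\int_{\Gamma_+}kF$, which is at most $CM'$ in modulus.
\end{proof}

\subsection{Compression of the kernel}
We now prove Theorem \ref{t:main}. Take
\[
\eta=\eps^4,\qquad J=\lceil8\log_2(1/\eps)\rceil,\qquad n=\lceil C_1\log(1/\eps)\rceil ,
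\]
with $C_1$ a large constant. Then $2^{-J}\le\eta^2$, $\kappa=O(\log(1/\eps))$ and $d_0=O(\log^2(1/\eps))$.

\subsubsection{Approximation in two variables}
Let $\widetilde\R=L_sL_z\R$, where the subscript names the variable on which $L$ acts. By \eqref{schur} and Lemma \ref{l:approx},
\begin{equation}\label{global}
|\widetilde\R|\le C\kappa^2\qquad(\Re s\ge0,\ \Re z\ge0).
\end{equation}
Call a spectral point $(s_0,z_0)$ \emph{resolved} if $2^{-J}\le|s_0|\le2^J$ and $|z_0|\le2^J$. Then $\mathbb D(s_0)\times\mathbb D(z_0)$ lies in \eqref{polydisc}. Write
\[
\R-\widetilde\R=(\R-L_s\R)+L_s(\R-L_z\R).
\]
By part (a) of the lemma, the first term is at most $C\kappa e^{-cn}$ at $(s_0,z_0)$.

For the second term put $F(s)=(\R-L_z\R)(s,z_0)$. This function is holomorphic and bounded by $C\kappa$ for $\Re s>0$. If $s$ lies in the right half of $\mathbb D(s_0)$, part (a) applied in $z$ gives $|F(s)|\le C\kappa e^{-cn}$. Part (b) then gives $|LF(s_0)|\le C\kappa^2e^{-cn}$. For suitable $C_1$ and small $\eps$, we conclude that
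\begin{equation}\label{local}
|\R-\widetilde\R|\le\eps\quad\text{at every resolved point.}
\end{equation}

\subsubsection{Dissipativity and accuracy}
Define
\[
\R_\eps=(1-2\eps)\,\chi\,\widetilde\R,\qquad
\chi(s,z)=\frac{s}{s+\eta}\cdot\frac1{1+\eta s}\cdot\frac1{1+\eta z}.
\]
At spectral points $|\chi|\le1$ and $|1-\chi|\le\eta\varsigma$, where
\[
\varsigma=\frac{1+\omega^2+|\mu|}{|\omega|}\ge2 .
\]
At a resolved point, \eqref{local} gives $|\R_\eps|\le(1-2\eps)(1+\eps)$ and $|\R-\R_\eps|\le3\eps+\eta\varsigma$. At any other spectral point $|\chi|\le\eta$ and $\eta\varsigma\ge1/\eta$. There \eqref{global} gives $|\R_\eps|\le\frac12$. So at every spectral point
\begin{equation}\label{scalar}
|\R_\eps|\le1-\eps,\qquad |\R-\R_\eps|\le\min(2,\,3\eps+\eta\varsigma)\le5\eps\,\varsigma^{1/4}.
\end{equation}

The function $\R_\eps$ is rational, and it is proper of degree at most $d=d_0+2$ in each variable. Its denominator is a polynomial in $s$ times a polynomial in $z$, and their roots are negative and independent of $m$. Hence it can be written as
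\[
\R_\eps(s,z)=\sum_{i,k=0}^dc_{ik}\prod_{i'=1}^i\frac{\alpha_{i'}}{s+\alpha_{i'}}\prod_{k'=1}^k\frac{\beta_{k'}}{z+\beta_{k'}} .
\]
Since $(Z+\beta)^{-1}=s(Q_B+\beta s)^{-1}$, the transfer function of \eqref{system} with these parameters is
\[
\K_\eps(s)=\R_\eps(s,Z(s)).
\]
If $a=0$, then $q$ does not involve $m$, and neither do the $c_{ik}$.

By \eqref{resolvent}, $\K_\eps$ is bounded and holomorphic for $\Re s>0$, and continuous up to $i\mathbb R\setminus\{0\}$. On the axis, the spectral theorem and \eqref{scalar} give $\|\K_\eps\|\le1-\eps$. A bounded holomorphic function is the Poisson integral of its boundary values, so \eqref{diss} follows.

Since $\mathcal A\ge0$ and $m^2\le A$, we have the form inequality
\[
1+\omega^2+|Q_B(i\omega)|\le1+\omega^2+\mathcal A+U(r_B)\le C(1+\omega^2)(1+A).
\]
The square root is operator monotone, so
\[
\big\|(1+\omega^2+|Q_B(i\omega)|)^{1/4}\Lambda^{-1}\big\|\le C(1+\omega^2)^{1/4}.
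\]
Together with \eqref{boundary} and \eqref{scalar}, this gives
\[
\|(\K-\K_\eps)(i\omega)\Lambda^{-1}\|\le C\eps\,|\omega|^{-1/4}(1+\omega^2)^{1/4}.
\]
The same argument applies to the adjoint of $(\K-\K_\eps)(i\omega)$, which gives the bound with $\Lambda^{-1}$ on the left. Applying Poisson's formula after multiplication by $s^{1/4}(1+s)^{-1/2}$ yields \eqref{acc}. This proves Theorem \ref{t:main}. \qed

\subsection{Lower bound on the number of poles}
We prove Theorem \ref{t:lower} using the classical fact that a matrix of divided differences of a rational function has rank at most its degree. Constants here may depend on $C_0$.

Let $m=0$, $s=1$ and $\mu\ge1$. Then $q\ge0$, and $N(1,\mu)$ is the minimum of the integral in \eqref{Nid} over functions equal to one at $r_B$. Replacing $\Delta$ by $\Delta_B$ and dropping $q$ gives $N\ge\sqrt{\Delta_B\mu}$. The trial function $\exp(-\sqrt{\mu/\Delta_B}\,(r-r_B))$ gives $N\le\sqrt{\Delta_B\mu}+C$.

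The operator $Q_B(1)$ is self-adjoint and differs from $A$ by a bounded operator. Its eigenvalues therefore satisfy $\sqrt{\mu_l}=l+O(1)$, and its unit eigenvectors satisfy $\|\Lambda v_l\|\le C\mu_l^{1/4}$. By \eqref{eig} and the hypothesis,
\[
|\R(1,\mu_l)-\R^\sharp(\mu_l)|\le C\eps\mu_l^{1/4}.
\]
Now $1+\R=2\varpi_B/(\varpi_B+N)$. So the rational function $g=2\varpi_B\Delta_B^{-1/2}/(1+\R^\sharp)$, of degree at most $d$, satisfies
\[
g(\mu_l)=\sqrt{\mu_l}\,\big(1+O(\eps^{1/5})\big)\quad\text{for }\tfrac12\eps^{-1/5}\le\sqrt{\mu_l}\le2\eps^{-2/5}.
\]

Put $h=20\pi^2/\log(1/\eps)$ and $M=\lfloor\log^2(1/\eps)/(100\pi^2)\rfloor$. For $1\le j\le M$ let $x_j=\eps^{-1/5}e^{jh}$, so that $x_j\le\eps^{-2/5}$. Choose eigenvalues $\xi_j,\xi_j'$ with
\[
\sqrt{\xi_j}=x_j+O(1),\qquad \sqrt{\xi'_j}=(1+\eps^{1/10})x_j+O(1).
\]
Then $|\xi_j-\xi_k'|\ge c\eps^{1/10}(x_j+x_k)^2$, and hence
\begin{equation}\label{loewner}
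\sqrt{x_jx_k}\;\frac{g(\xi_j)-g(\xi_k')}{\xi_j-\xi_k'}=\frac1{2\cosh((j-k)h/2)}+O(\eps^{1/10}).
\end{equation}
The matrix on the left has rank at most $d$. Indeed, after the denominators of $g$ are cleared, the divided difference is a polynomial of degree less than $d$ in each argument.

The main term on the right is a Toeplitz matrix. By Poisson summation its symbol is
\[
\frac\pi h\sum_{k\in\mathbb Z}\operatorname{sech}\frac{\pi(\theta+2\pi k)}{h}\ge\frac\pi he^{-\pi^2/h}\ge\eps^{1/20}.
\]
The error matrix has norm $O(M\eps^{1/10})=o(\eps^{1/20})$. So the matrix \eqref{loewner} is nonsingular, and $d\ge M$. \qed

\section{Evolution system and error of the {\sc robc}}
This section proves Theorem \ref{t:error}. Without superradiance, dissipativity of the boundary condition is enough. With superradiance we also use the boundedness of waves on the untruncated black hole.

\subsection{The truncated problem}
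By \eqref{diss}, the operator $\mathcal H=(1+\K_\eps)^{-1}(1-\K_\eps)$ is accretive, with norm at most $2/\eps$. The boundary condition \eqref{system} is $u_*=-s\mathcal Hu_B$. So the truncated problem corresponds to the form
\[
\mathfrak b(u,v)=\fa_{\rm int}(u,v)+\varpi_Bs\langle\mathcal Hu_B,v_B\rangle\quad\text{on }\V_{\rm int}.
\]
By \eqref{energy}, $\bar s\,\mathfrak b$ is coercive when $\Re s>0$ and either $am=0$ or $|s|\ge2|m|$. Inverting the Laplace transform defines $\psi_\eps$. It is the only solution whose transform lies in $\V_{\rm int}$ on some right half-plane.

From now on, $\Xin$ and $\Xout$ without an argument refer to the error $\err$. By \eqref{robc}, $\err$ solves \eqref{wave} with zero data and
\begin{equation}\label{errbc}
\Xin=\K_\eps\Xout+g,\qquad g=(\K_\eps-\K)\Xout[\psi].
\end{equation}
By \eqref{conv}, $\|g\|_{L^2}\le C\eps\mathcal N$. Convexity and \eqref{diss} give
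\begin{equation}\label{flux}
\|\Xin\|^2-\|\Xout\|^2\le\eps^{-1}\|g\|^2-\eps\|\Xout\|^2 .
\end{equation}
This holds at each frequency $s$. By causality it also holds for the norms of $L^2(0,t;\mathsf H)$.

\subsection{Evolution without superradiance}
Let $am=0$. The signal $g$ is smooth in time and vanishes near $t=0$, so $\err$ is a smooth function of time with values in $\V_{\rm int}$. Pairing the equation with $\partial_t\err$ gives
\[
\frac d{dt}\int_{r_+}^{r_B}\big(\langle G\partial_t\err,\partial_t\err\rangle+\Delta\|\partial_r\err\|^2+\langle A_0\err,\err\rangle\big)dr=\frac{\varpi_B}{2}\big(\|\Xin\|^2-\|\Xout\|^2\big).
\]
By \eqref{A0}, the integral is at least $E/3$. Integrating in time and using \eqref{flux}, we get
\[
E(t)\le C\eps^{-1}\|g\|_{L^2}^2\le C\eps\mathcal N^2 .
\]
This proves part (a). \qed

\subsection{Evolution with superradiance}
Let $0<|a|<1$ and $m\ne0$, so that $\jmath=0$. Let $T\ge1$ and $\Re s\ge1/T$.

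\subsubsection{The untruncated problem}
We use the following theorem of Dafermos, Rodnianski, and Shlapentokh-Rothman \cite[Theorem 3.1]{DRS}. Let $t^*$ be their time function, whose level sets are spacelike and cross the future horizon, and which equals $t$ for $r\ge9/4$. If $|a|<1$ and $\Box\psi=0$, then the nondegenerate energy of $\psi$ on $\{t^*=\tau\}$ is at most $C$ times its value on $\{t^*=0\}$, for all $\tau\ge0$.

Let $I_0=(5/2,r_B+1)$. Write $\fa$ and $\V$ for the form and the space on $(r_+,\infty)$.

\begin{lemma}\label{l:drs}
For each smooth compactly supported $f$ there is $u_f\in\V$ such that $\fa(u_f,v)=\int\langle f,v\rangle dr$ for all $v\in\V$. If $f$ is supported in $I_0$, then $\|u_f\|_w\le CT^2\|f\|_{L^2(I_0)}$.
\end{lemma}

\begin{proof}
Solve \eqref{wave} with data $\psi=0$ and $G\partial_t\psi=f$. Suppose first that $f$ is supported in $I_0$. The data then lie on $\{t^*=0\}$, and their energy is at most $C\|f\|_{L^2}^2$. Integrate the radial derivative inward from infinity along a level set of $t^*$. By the quoted theorem and the Cauchy--Schwarz inequality,
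\[
\|\psi(t,r)\|^2\le C\|f\|_{L^2}^2/r\qquad(t\ge0,\ r>r_+).
\]
By finite propagation speed, $\psi(t)$ is supported in $|r_*|\le C(1+t)$. Since $(\varpi^2/\Delta)\,dr=\varpi\,dr_*$, it follows that $\|\psi(t)\|_w\le C(1+t)\|f\|_{L^2}$. So the Laplace transform $u_f$ of $\psi$ satisfies the stated bound. For general $f$, apply the theorem from a later level set of $t^*$. The same argument gives $\|u_f\|_w<\infty$.

The function $u_f$ solves the elliptic equation $-(\Delta u')'+Qu=f$. Test it against $\chi_R^2u_f$, where $\chi_R$ is a cutoff in $r_*/R$. Both $Q-A$ and $\Delta(\chi_R')^2$ are $O(\varpi^2/\Delta)$, so letting $R\to\infty$ shows that $u_f\in\V$. Compactly supported functions are dense in $\V$, which gives the weak equation.
\end{proof}

\begin{lemma}\label{l:dual}
Let $|s|\le2|m|$. Suppose that $u\in\V_{\rm int}$ solves the homogeneous equation, with $u_*\in\mathsf H$. Put $g_0=\Xin[u]-\K(s)\Xout[u]$. Then
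\[
\|u\|_w\le CT^3m^2\|\Lambda^{-1}g_0\| .
\]
\end{lemma}

\begin{proof}
Let $F$ be smooth and compactly supported in $(r_+,r_B)$, normalized by $\int(\Delta/\varpi^2)\|F\|^2dr=1$. The adjoint of $Q$ is obtained by the substitution $(a,s)\mapsto(-a,\bar s)$. So Lemma \ref{l:drs} provides $\varphi\in\V$ with $\fa(v,\varphi)=\int\langle v,F\rangle dr$ for all $v\in\V$. For $f$ supported in $I_0$,
\[
\Big|\int\langle f,\varphi\rangle dr\Big|=|\fa(u_f,\varphi)|=\Big|\int\langle u_f,F\rangle dr\Big|\le CT^2\|f\|_{L^2}.
\]
Thus $\|\varphi\|_{L^2(I_0)}\le CT^2$. On $I_0$ we have $\|Q-A\|\le Cm^2$. The interior $H^2$ estimate for $-\partial_r\Delta\partial_r+A$ and the trace theorem then give
\[
\|\Lambda\varphi_B\|+\|\Lambda\varphi_*\|\le CT^2m^2 .
\]

Extend $u$ to $r>r_B$ by the exterior solution with the same $\Xout$. The interior and exterior values of $su$ differ by $g_0/2$ at $r_B$, and so do those of $u_*$. Green's identity on the two sides yields
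\[
\int_{r_+}^{r_B}\langle u,F\rangle dr=\frac{\varpi_B}2\big\langle g_0,\ \varphi_B-\bar s^{-1}\varphi_*\big\rangle .
\]
Since $|s|\ge1/T$, taking the supremum over $F$ proves the lemma.
\end{proof}

\subsubsection{Stability and error}
Fix $s$ and $g\in\mathsf H$. Let $u\in\V_{\rm int}$ solve the homogeneous equation with the boundary condition $\Xin=\K_\eps(s)\Xout+g$. Put
\[
\hat E=|s|^2\|u\|_w^2+\int_{r_+}^{r_B}\big(\Delta\|u'\|^2+\|A^{1/2}u\|^2\big)dr .
\]
We have $\Re(\bar s\,\fa_{\rm int}(u,u))=\frac14\varpi_B(\|\Xin\|^2-\|\Xout\|^2)$. So \eqref{energy} and \eqref{flux} give
\begin{equation}\label{superrad}
\tfrac12(\Re s)\hat E+\tfrac14\varpi_B\eps\|\Xout\|^2\le\tfrac14\varpi_B\eps^{-1}\|g\|^2+(\Re s)\,m^2\|u\|_w^2 .
\end{equation}
We claim that
\begin{equation}\label{apriori}
(\Re s)\hat E\le C\eps^{-1}\|g\|^2 .
\end{equation}
If $|s|\ge2|m|$, the last term of \eqref{superrad} is at most $\frac14(\Re s)\hat E$, and the claim follows.

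Suppose $|s|\le2|m|$. Put $\Theta=|m|T$ and $Y=|m|^{3/2}\|u\|_w$. The last term of \eqref{superrad} is at most $2Y^2$. Hence
\[
\eps\|\Xout\|\le C\big(\|g\|+\eps^{1/2}Y\big).
\]
In Lemma \ref{l:dual} we have $g_0=g+(\K_\eps-\K)\Xout$. By \eqref{acc},
\[
\|\Lambda^{-1}g_0\|\le\|g\|+C\eps\Theta^{1/4}\|\Xout\|\le C\Theta^{1/4}\big(\|g\|+\eps^{1/2}Y\big).
\]
The lemma now gives $Y\le C\Theta^4(\|g\|+\eps^{1/2}Y)$. For $\eps\le c\Theta^{-8}$ the last term can be absorbed, and $Y^2\le\eps^{-1}\|g\|^2$. Inserting this in \eqref{superrad} proves \eqref{apriori}.

It remains to see that $\mathfrak b$ is invertible throughout $\Re s\ge1/T$. Put $\xi=(r_+^2+a^2)s+iam$. Since $\Delta$ has a simple zero at $r_+$, the operator $Q-A-\xi^2/\Delta$ is bounded on $(r_+,r_B)$. The form
\[
\int_{r_+}^{r_B}\big(\Delta\|u'\|^2+\|A^{1/2}u\|^2+\xi^2\Delta^{-1}\|u\|^2\big)dr
\]
is coercive after multiplication by $\bar\xi$, because $\Re\xi>0$. Its difference from $\mathfrak b$ is compact, since the inclusion $\V_{\rm int}\to L^2(dr;\mathsf H)$ and the trace $\V_{\rm int}\to\mathsf H$ are compact. So $\mathfrak b$ is Fredholm of index zero. It is injective by \eqref{apriori} with $g=0$, and therefore invertible.

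Thus the transform of $\err$ is holomorphic in $\Re s\ge1/T$ and obeys \eqref{apriori} there. The Paley--Wiener and Plancherel theorems give
\[
\frac1T\int_0^\infty e^{-2t/T}E(t)\,dt\le C\eps^{-1}\|g\|_{L^2}^2\le C\eps\mathcal N^2 .
\]
This proves part (b). \qed

\section{Discussion}

\subsection{Comparison with earlier work}
Theorem \ref{t:main} supplies two things missing from \cite{Lau} and its successors: {\sc robc} for a rotating black hole, and a proof that they can be compressed. At $l\approx1/\eps$, our count $O(\log^2(1/\eps))$ has the order of the flat-space bound \eqref{agh}, and it does not grow beyond that. One set of coefficients serves every $l$. On Schwarzschild it serves every $m$ too, so \eqref{system} is then a system of differential equations on the sphere. On Kerr only a Fourier transform in $\phi$ is needed. The operator $Q_B$ is banded in spherical harmonics. Each boundary unknown thus needs $O(d)$ storage and $O(d^2)$ operations per evaluation of the system.

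Our error measure differs from that of {\sc agh} and Lau. They control the relative error of each scalar kernel. We control the absolute error of the operator $\K$, with the mild losses shown in \eqref{acc}. In particular, frequencies below $\eps^4$ are not resolved pointwise, and their effect is accounted for in $\mathcal N$. In return we obtain dissipativity, which lets us estimate the computed solution as well as the convolution.

Several ideas have antecedents. Auxiliary fields on the boundary follow \cite{HH,HW}. Hohage, Lehrenfeld, and Preuss \cite{HLP} approximate a time-harmonic exterior map by a rational function of the tangential Laplacian, at one fixed frequency. Property \eqref{schur} says that $N(s,sz)/s$ is a positive-real function of two variables, a notion from network theory \cite{OK}. What we add is the choice of $Z(s)=Q_B(s)/s$ as the second variable on Kerr, the uniform continuation in Proposition \ref{p:cont}, and the localized approximation built on it.

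\subsection{Potential applications and extensions}
The system \eqref{system} is of a form that can be attached to a time-domain Kerr solver at fixed $m$. We report no computations, and the constants in our construction are not optimized. A practical code would presumably keep the form \eqref{system} and fit its parameters numerically, with \eqref{scalar} as the target.

Two extensions remain open. We do not treat the Teukolsky equation with nonzero spin weight, whose complex potential falls outside the argument for \eqref{schur}. Also, for $am\ne0$ the kernel estimate \eqref{conv} holds for all time, but we have proved stability of the truncated evolution only up to times of order $\eps^{-1/8}/|m|$.

\end{document}
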